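\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\kbar}{\bar k}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brp}{\mathrm{Br}_{\mathrm{pt}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
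\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\title{Abelian birational sections over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G32; Secondary 14F22, 14G25, 11G10}

\begin{document}

\begin{abstract}
Let $k$ be a finitely generated extension of $\Q$ which is not a number field. We prove that a curve over~$k$ has an abelian birational section if and only if it has a divisor of degree~$1$. This answers a question of Esnault and Wittenberg, with no hypothesis on Tate--Shafarevich groups. The same holds over function fields in at least two variables over any field of characteristic~$0$. We also show that for every smooth variety over a field of characteristic~$0$, abelian birational sections exist exactly when the elementary obstruction vanishes.
\end{abstract}

\maketitle

\section{Introduction}

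Let $X$ be a smooth, proper, geometrically connected curve over a field~$k$ of characteristic~$0$, and write $G_K$ for the absolute Galois group of a field~$K$. When $k$ is finitely generated over~$\Q$, the birational form of Grothendieck's section conjecture (see~\cite{koe}) predicts that the exact sequence
\begin{equation}\label{nonab}
1\longrightarrow G_{\kbar(X)}\longrightarrow G_{k(X)}\longrightarrow G_k\longrightarrow 1
\end{equation}
splits only if $X$ has a rational point. Replacing the kernel by its abelianisation~$\Pi$, one obtains a sequence
\begin{equation}\label{ab}
1\longrightarrow \Pi\longrightarrow G^{[\mathrm{ab}]}_{k(X)}\longrightarrow G_k\longrightarrow 1,
\end{equation}
whose splittings are called \emph{abelian birational sections}. Any divisor of degree~$1$ gives rise to one. Esnault and Wittenberg~\cite[Th.~2.1]{ew} proved the converse when $k$ is a number field and the Jacobian of~$X$ has finite Tate--Shafarevich group. They asked whether their theorem extends to other finitely generated fields \cite[Rem.~2.3~(iii)]{ew}.

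The closest result in this direction that we know of is due to Choi~\cite{choi}. Over such fields, he deduces from a section of the geometrically abelian fundamental group of a small enough open subset that the index of~$X$ equals its period. For the sequence~(\ref{nonab}), Sa\"\i di and Tyler~\cite{sty} reduced the conjecture to the case of number fields.

In \S\ref{s2} we answer the question (Theorem~\ref{main}). If $k$ is finitely generated over~$\Q$ and is not a number field, then (\ref{ab}) splits if and only if $X$ has a divisor of degree~$1$. No finiteness assumption is needed. More precisely, the order of the class of~(\ref{ab}) in $H^2(k,\Pi)$ is the index of~$X$. This also holds over function fields in at least two variables over any field of characteristic~$0$, and in that case it persists modulo every integer.

The proof reduces the problem to one about Brauer classes on~$X$ which vanish at every closed point. Nonvanishing of specialisations of Brauer classes was studied by Fein, Saltman and Schacher~\cite{fss} on the line. Krashen, Lieblich and Shin~\cite{kls} established it on arbitrary varieties over fields of transcendence degree at least~$3$, by means of a Grothendieck--Lefschetz theorem. In transcendence degree~$2$ we use a Noether--Lefschetz theorem instead.

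The main difficulty lies in transcendence degree~$1$ over~$\Q$, which is the subject of~\S\ref{s3}. There we must bound the order of $\ell$-primary torsors under an abelian scheme over a curve which have a rational point in every closed fibre. For isotrivial abelian schemes such a bound is due to Sa\"\i di and Tamagawa~\cite[Th.~H]{sta}. We obtain the bound we need by a transcendence argument (Theorem~\ref{pencil}).

In \S\ref{s4} we turn to varieties of any dimension. According to \cite[Th.~3.2]{ew}, the sequence~(\ref{ab}) splits if and only if the elementary obstruction $\ob(X)$ of Colliot-Th\'el\`ene and Sansuc is infinitely divisible. We show that it is then zero (Theorem~\ref{obthm}). This settles a second question of~\cite{ew} and removes all arithmetic hypotheses from \cite[Th.~3.9]{ew}. We then extend Theorem~\ref{main} to higher dimension (Theorem~\ref{alb}).

Over number fields we do not remove the finiteness hypothesis from the theorem on curves. We prove instead that doing so, even in genus~$1$, would establish the finiteness of the $\ell$-primary Tate--Shafarevich groups of elliptic curves (Theorem~\ref{nf}).

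\section{Abelian birational sections for curves over function fields}\label{s2}

Let $X$ be a smooth, proper, geometrically connected curve over~$k$. Its index~$I$ is the least positive degree of a divisor on~$X$. By restriction and corestriction, $I$ kills the class of~(\ref{ab}) in the continuous cohomology group $H^2(k,\Pi)$; see \cite[\S2]{ew}.

\begin{thm}\label{main}
Let $k$ be a field of characteristic~$0$ which is either
\begin{itemize}
\item[(a)] finitely generated and of transcendence degree $\geq1$ over~$\Q$, or
\item[(b)] finitely generated and of transcendence degree $\geq2$ over a subfield.
\end{itemize}
Then the class of~(\ref{ab}) in $H^2(k,\Pi)$ has order~$I$. In particular, (\ref{ab}) splits if and only if $X$ has a divisor of degree~$1$. In case~(b), for every $n\geq1$, the image of this class in $H^2(k,\Pi/n\Pi)$ has order $\gcd(n,I)$.
\end{thm}

Denote by $\Brp(X)\subset\Br(X)$ the group of classes which vanish at every closed point of~$X$. The $\ell$-primary subgroup of a torsion group~$B$ is written $B\{\ell\}$. Theorem~\ref{main} rests on the following statement.

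\begin{thm}\label{brpt}
In case~(a), the group $\Brp(X)\{\ell\}$ has finite exponent for every prime~$\ell$. In case~(b), $\Brp(X)=0$.
\end{thm}

The link between the two theorems is a variant of the cycle class of a section (see~\cite{ew2}).

\begin{lem}\label{cycle}
Let $k$ be any field of characteristic~$0$. If the integer~$m$ kills the class of~(\ref{ab}) in $H^2(k,\Pi/n\Pi)$, there is a class $\alpha\in H^2(X,\mu_n)$, of degree $m$ modulo~$n$, whose restriction to every closed point vanishes.
\end{lem}

\begin{proof}
Let $\Lambda=\Z/n\Z$. Let $f\colon X\to\Spec(k)$ be the structure map and $j\colon\Spec(k(X))\to X$ the generic point. By Tsen's theorem, the complex of $G_k$-modules $K=Rf_*Rj_*\Lambda$ fits into a triangle
\[
\Lambda\longrightarrow K\longrightarrow H[-1]\xrightarrow{\ \delta\ }\Lambda[1],\qquad H=\Hom(\Pi,\Lambda).
\]
By hypothesis there is a homomorphism $G_{k(X)}\to(\Pi/n\Pi)\rtimes G_k$ over~$G_k$ which induces $m$ times the projection on the kernels. It yields a morphism $K'=\tau_{\leq1}R\Gamma(\Pi/n\Pi,\Lambda)\to K$ which is the identity on~$H^0$ and multiplication by~$m$ on~$H^1$. The section of the semidirect product provides a retraction of $\Lambda\to K'$. Hence $m\delta=0$, and multiplication by~$m$ on~$\Lambda$ extends to a morphism $K\to\Lambda$.

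By Poincar\'e duality \cite[XVIII]{sga4}, this morphism corresponds to a morphism $Rj_*\Lambda\to\mu_n[2]$ on~$X$. Let $\alpha$ be its composite with $\Lambda\to Rj_*\Lambda$. The degree of~$\alpha$ is the map induced by $Rf_*\Lambda\to K\to\Lambda$ on~$H^0$, which is~$m$. If $i$ is the inclusion of a closed point, then $i^!Rj_*=0$, so that $i^!\alpha=0$. By purity, $i^*\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{brpt}]
In case~(b), let $m$ be the order of the class in $H^2(k,\Pi/n\Pi)$. It divides $\gcd(n,I)$. The class~$\alpha$ of Lemma~\ref{cycle} maps to $\Brp(X)=0$, so it is the class of a divisor of degree congruent to~$m$ modulo~$n$. Hence $\gcd(n,I)$ divides~$m$. Taking $n=I$ gives the first assertion.

In case~(a), let $m$ be the order of the class in $H^2(k,\Pi)$. Suppose that $\ell^c$ divides~$I$ and that $\ell^a$ kills $\Brp(X)\{\ell\}$. Apply the lemma with $n=\ell^{a+c}$ and push $\alpha$ forward along $\mu_{\ell^{a+c}}\to\mu_{\ell^c}$. This multiplies its image in $\Br(X)$ by~$\ell^a$, so we obtain a divisor of degree congruent to~$m$ modulo~$\ell^c$. Thus $\ell^c$ divides~$m$, and $m=I$.
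\end{proof}

\begin{proof}[Proof of Theorem~\ref{brpt}]
There is a subfield $F$, algebraically closed in~$k$, over which $k$ is finitely generated of transcendence degree~$d$, where either $d\geq2$, or $d=1$ and $F$ is a number field. By resolution of singularities, $X$ is the generic fibre of a morphism $W\to B$ of smooth, projective, geometrically connected $F$-varieties, with $\dim W=d+1$. An irreducible ample divisor $Y\subset W$ dominates~$B$, so its generic point is a closed point of~$X$. Every element of $\Brp(X)$ therefore vanishes in $\Br(F(Y))$.

\begin{lem}\label{unram}
The group $\Brp(X)$ is contained in $\Br(W)$.
\end{lem}

\begin{proof}
Suppose $\beta\in\Brp(X)$ is ramified. Let $D$ be a connected component of the smooth locus of its ramification divisor. The residue of~$\beta$ defines a connected cyclic \'etale cover $D'\to D$ of degree~$>1$.

There is a smooth hyperplane section $Y$ of~$W$, transverse to~$D$, such that $D'\times_WY$ is irreducible. If $d\geq2$, apply Bertini's theorem \cite[Th.~6.3]{jou} to the geometric components of~$D'$. If $d=1$, apply Hilbert's irreducibility theorem to the variety of pairs consisting of a point of~$D'$ and a hyperplane through its image. The restriction of~$\beta$ to $F(Y)$ then has a nonzero residue along $D\cap Y$, a contradiction. We conclude by purity.
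\end{proof}

The next lemma completes the proof when $d\geq2$. The specialisation argument in it is Terasoma's~\cite{ter}.

\begin{lem}\label{nl}
If $\dim W\geq3$, there is a smooth ample divisor $Y\subset W$ such that $\Br(W)\to\Br(Y)$ is injective.
\end{lem}

\begin{proof}
We first find $Y$ such that $\Pic(\overline W)\to\Pic(\overline Y)$ is an isomorphism, the bar denoting extension to an algebraic closure. For this we may descend~$W$ and assume that $F$ is a finitely generated subfield of~$\C$. If $\dim W\geq4$, any smooth hyperplane section will do.

If $\dim W=3$, choose a very ample~$L$ with $h^0(K_W+L)>h^0(K_W)$, and let $T\subset|L|$ be the set of smooth members. For $Y\in T$, the map $H^2(W,\cO)\to H^2(Y,\cO)$ is not onto. Hence, in the orthogonal decomposition $H^2(Y,\Q)=H^2(W,\Q)\oplus E$, the Hodge structure~$E$ is not purely of type $(1,1)$. It is spanned by vanishing cycles, and these are conjugate up to sign under monodromy.

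By Hilbert's theorem for $\ell$-adic Lie extensions \cite[\S10.6]{serre}, there is $Y\in T(F)$ such that $G_F$ and $\pi_1(T)$ have the same image in $\mathrm{GL}(H^2(\overline Y,\Q_\ell(1)))$. Then $\NS(\overline Y)\otimes\Q_\ell$ is stable under monodromy. If it were not orthogonal to~$E$, it would contain a vanishing cycle by the Picard--Lefschetz formula, and hence all of~$E$. This is impossible, so $\NS(\overline Y)\subset H^2(W,\Q)$ modulo torsion. By the weak Lefschetz theorem, restriction is bijective on $H^1(-,\Z)$ and injective with torsion-free cokernel on $H^2(-,\Z)$. The Lefschetz theorem on $(1,1)$-classes now gives $\Pic(\overline W)=\Pic(\overline Y)$.

Return to the original field~$F$. By the Kummer sequence and the weak Lefschetz theorem, $\Br(\overline W)\to\Br(\overline Y)$ is injective. The fibre of $R\Gamma(\overline W,\Gm)\to R\Gamma(\overline Y,\Gm)$ thus has no cohomology in degrees~$\leq2$. Neither does its Galois hypercohomology, which proves the lemma.
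\end{proof}

Suppose finally that $d=1$. Choose a pencil of hyperplane sections of the surface~$W$ with reduced finite base locus and smooth general member. Pass to a finite extension of~$F$ over which some base point is rational; the kernel of restriction on Brauer groups has finite exponent. Blowing up the base locus, we obtain a morphism $W'\to\PP^1$ with a section. The elements of $\Brp(X)$ vanish on all smooth members of the pencil. They therefore vanish at the base point, and so on the section. It remains to apply Theorem~\ref{pencil} below.
\end{proof}

\begin{rmks}
(i) The bound on the transcendence degree in~(b) is optimal. Over $k=\C(t)$, whose Galois group is projective, (\ref{ab}) always splits, whereas the cubic $x^3+ty^3+t^2z^3=0$ has index~$3$.

(ii) Under~(b), a splitting of the quotient of~(\ref{ab}) by~$\ell\Pi$ already forces the index to be prime to~$\ell$. We do not prove this in transcendence degree~$1$.
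\end{rmks}

\section{Brauer classes on pencils of curves over number fields}\label{s3}

\begin{thm}\label{pencil}
Let $W$ be a smooth projective surface over a number field~$F$. Let $f\colon W\to\PP^1_F$ be a morphism with a section and with geometrically connected fibres, smooth over a dense open subset $U\subset\mathbf A^1_F$. Let $\ell$ be a prime. The group $\Xi$ of those classes in $\Br(W)\{\ell\}$ which vanish on the section, and on $f^{-1}(b)$ for every closed point $b\in U$, has finite exponent.
\end{thm}

If $\Xi$ had infinite exponent, the box principle would give torsors of very large order carrying, in many fibres, points of bounded height which are $p$-adically close to a formal section. We shall see that such a torsor contains a subvariety of bounded degree, and that this bounds its order. The argument has the three customary steps of a transcendence proof: auxiliary section, extrapolation and zero estimate (compare \cite{mw,bost}). Differentiating through addition laws is borrowed from~\cite{phi}, and the use of positivity in the zero estimate is in the spirit of~\cite{ev}. The point to watch is that all constants are independent of the torsor.

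\begin{proof}[Proof of Theorem~\ref{pencil}]
We may shrink~$U$ freely, since this enlarges~$\Xi$. Put $k=F(t)$ and let $J\to U$ be the relative Jacobian. The Leray spectral sequence identifies $\Xi$ with a subgroup of $H^1(U,J)\subset H^1(k,J)$ consisting of torsors with a rational point in every closed fibre. Assume that $\Xi$ has infinite exponent. There are then a $k$-simple abelian variety~$A$, of dimension $g\geq1$, and a homomorphism $\varphi\colon J_k\to A$ such that $\varphi_*\Xi\subset H^1(k,A)$ has infinite exponent.

Fix a projectively normal embedding $A\subset\PP^\nu_k$ by a symmetric line bundle~$L$. The numerical class of~$L$ allows us to speak of degrees in any torsor under~$A$.

\begin{lem}\label{degree}
For every $d$ there is a positive integer which kills every $A$-torsor~$P$ containing a nonempty closed subset $V\neq P$, defined over~$k$, whose geometric components have total degree $\leq d$.
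\end{lem}

\begin{proof}
We may assume $V$ equidimensional. Fix a geometrically irreducible curve $\Gamma\subset A$ which contains~$0$ and generates~$A$. No geometric component of~$V$ is stable under translation by~$\Gamma$. So the push-forward of $V\times\Gamma$ to~$P$ is a nonzero effective cycle of dimension $\dim V+1$, and its degree is bounded in terms of~$d$. Iterating if necessary, we reach a nonzero effective divisor~$D$ on~$P$ of bounded degree.

The class $\lambda\in\NS(A_{\kbar})$ of~$D$ lies in a finite set. The associated homomorphism $\phi_\lambda\colon A\to A^\vee$ is nonzero and defined over~$k$, hence is an isogeny. The map $y\mapsto[D-y]$ shows that $\phi_{\lambda*}[P]=\pm[\Pic^\lambda_A]$. The right-hand side is killed by~$2$, since $L'\otimes[-1]^*L'$ does not depend on $L'\in\Pic^\lambda_A$. Thus $2\deg\phi_\lambda$ kills~$[P]$.
\end{proof}

Choose coordinates $x_0,\dots,x_\nu$ such that the origin of~$A$ is $(1:0:\cdots:0)$ and the $z_i=x_i/x_0$, for $1\leq i\leq g$, are local parameters there. We regard points of~$A$ as lines in $(\nu+1)$-space. Multiplication by~$\ell$ is given by a vector $\Phi$ of forms of degree~$\ell^2$ with no common zero on~$A$. By the theorem of the cube, there are vectors $S_0,\dots,S_\nu$ of forms of bidegree $(2,2)$, with no common zero on $A\times A$, such that $S_j(\bx,\bx')$ lies on the line $x+x'$ whenever $\bx$ and~$\bx'$ lie on the lines $x,x'\in A$.

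Choose a nonzero $\Delta\in\ell\cO_F[t]$ such that these data and their properties spread out over $R=\cO_F[t,1/\Delta]$, with $A$ extending to an abelian scheme $\cA\subset\PP^\nu_R$. We may assume that $U=\Spec(F[t,1/\Delta])$. From now on $n=\ell^a$ denotes a power of~$\ell$. Let $\theta\in R[[z]]^{\nu+1}$ be the expansion of $(x_i/x_0)_i$ along the zero section, and put $\theta_n=\Phi^{\circ a}(\theta)$. Writing $z$ also for the point with coordinates~$z$, the vector $\theta_n$ lies on the line~$nz$.

A class $\alpha\in H^1(U,\cA[n])$ twists $[n]\colon\cA_U\to\cA_U$ into a torsor $Y_\alpha$ under~$\cA_U$, endowed with a finite \'etale map $\pi\colon Y_\alpha\to\cA_U$ such that $\pi(y+x)=\pi(y)+nx$. Let $\cH'_n\subset H^1(U,J[n])$ be the inverse image of~$\Xi$. Our first task is to find $\ell$-adic sections of these coverings on a disc which does not shrink with~$n$.

\begin{lem}\label{ladic}
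After translating $t$ by a suitable integer, we have $0\in U$, and there are integers $e_0,a_0\geq1$ with the following property. For every~$n$, every $\alpha\in e_0\varphi_*\cH'_n$ and every embedding $F\subset\C_\ell$, the covering $Y_\alpha$ has an analytic section $\sigma_0$ over the disc $|t|\leq|\ell|^{a_0}$ such that $\pi\sigma_0$ lies in the region $|x_0|=\max_i|x_i|$.
\end{lem}

\begin{proof}
It suffices to treat one completion $K$ of~$F$ above~$\ell$, provided that only finitely many choices of origin are excluded. Every $\beta\in\Xi$ vanishes at all closed points of~$W_K$. Indeed, for $K'/K$ finite, evaluation is locally constant on $W(K')$, and the algebraic points lying above~$U$ are dense.

We use stable reduction after alteration, resolution of two-dimensional schemes, and de Jong's resolution of semistable curves \cite[\S\S3--5, esp.\ Prop.~3.6]{dj}. They provide a regular integral scheme $\mathcal B$, projective and flat over~$\cO_K$, a finite surjection $\mathcal B_K\to\PP^1_K$, and a projective semistable curve $\cX\to\mathcal B$ such that $\cX$ is regular and its generic fibre is the pull-back of that of~$f$. Each $\beta\in\Xi$ pulls back to a class in $\Br(\cX_K)$ which vanishes at all closed points. Now a theorem of Saito and Sato \cite[Th.~1.1.3]{ss}, whose purity hypothesis holds by~\cite{ces}, states that for $\cX$ regular, proper and flat over~$\cO_K$, any class with this property belongs to $\Br(\cX)$.

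Choose the origin $0\in U$ so that $\mathcal B_K\to\PP^1_K$ is \'etale, and $\cX\to\mathcal B$ smooth, above it. Let $b'\in\mathcal B_K$ be a point above~$0$, let $x\in\mathcal B$ be its specialisation, and let $O$ be the completed local ring of~$\mathcal B$ at~$x$. The fibre $\cX_x$ is a proper curve over a finite field, so its Brauer group vanishes \cite[\S2]{gr}. A splitting of an Azumaya algebra over~$\cX_x$ lifts to the formal completion, since coherent $H^2$ vanishes on~$\cX_x$, and it then algebraises. Hence $\beta$ vanishes on~$\cX_O$.

Let $V\subset\Spec(O)$ be the open subset which lies above~$U$ and over which $\cX$ is smooth. It is a Dedekind scheme, and the torsors in~$\Xi$ are trivial over it. So the covering attached to any element of~$\cH'_n$ has a section over~$V$, which projects to an element of~$J(V)$. It is now enough to find $e_0$ and a disc over which all of $e_0\varphi(J(V))$ lies in the prescribed region.

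As $\cX_O$ is regular, every element of $J(V)$ is represented by a line bundle on~$\cX_O$. Let $J(V)_1$ be the subgroup of elements represented by line bundles trivial on~$\cX_x$. The quotient $J(V)/J(V)_1$ is finitely generated because $\Pic(\cX_x)$ is. The elements of $J(V)_1$ are points of the formal group of the smooth group scheme $\Pic^0_{\cX_O/O}$ (see \cite[9.4/1]{blr}), with coordinates in the maximal ideal of~$O$.

Over $K(b')$, a small closed disc~$D$ around~$0$ lifts to~$\mathcal B_K$ near~$b'$, and its ring of functions receives a homomorphism from~$\cO(V)$. The maximal ideal of~$O$ is sent to functions bounded by some constant~$<1$. Let $\mathcal N$ be the subgroup of the formal group over~$D$ where all coordinates have absolute value $\leq\eta$. For small~$\eta$, the image $\varphi(\mathcal N)$ lies in the prescribed region. A fixed power of~$\ell$ sends all of $J(V)_1$ into~$\mathcal N$. Finally, take finitely many generators of $J(V)$ modulo~$J(V)_1$. Their values at~$b'$ lie in a compact group, so a multiple of each lies in~$\mathcal N$ over a smaller disc.
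\end{proof}

Choose a place $v$ of~$F$ such that $F_v=\Q_p$ and $\Delta(0)$ is a unit at~$v$. Then $p\neq\ell$, and $R$ maps to $\Z_p[[t]]$. Setting $t=0$ induces an isomorphism
\[
H^1(\Z_p[[t]][1/p],\cA[n])\longrightarrow H^1(\Q_p,\cA_0[n]),
\]
as one sees by comparing the Gysin sequences along $p=0$ over the two henselian rings. The image of an element of $\varphi_*\cH'_n$ lies in $\cA_0(\Q_p)/n$, which is killed by the order of $\cA_0(\mathbf F_p)$. We multiply $e_0$ by this order and put $\cH_n=e_0\varphi_*\cH_n'$. For $\alpha\in\cH_n$, the covering $Y_\alpha$ can then be \emph{trivialised}, that is, identified with $[n]\colon\cA\to\cA$, over $\Z_p[[t]][1/p]$.

Next come the local estimates. Let $K\supset F$ be a complete algebraically closed valued field: either~$\C$, or some $\C_q$, or a field whose absolute value is trivial on~$F$. Write $\|\cdot\|$ for the maximum norm. Set $\omega=2$ if $K$ is archimedean and $\omega=1$ otherwise. For $b\in U(K)$ put
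\[
C(b)=\big(\omega\,\max(1,|b|)\,\max(1,|\Delta(b)|^{-1})\big)^c .
\]

\begin{lem}\label{local}
There is an integer $c\geq3$, independent of $K$, $b$ and~$n$, such that the following holds for $C=C(b)$ and $t=b+\tau$, on the domain $|\tau|<1/C$, $\|z\|<1/C$.
\begin{itemize}
\item[(i)] The series $\theta$ and $\theta_n$ converge, $\|\theta_n\|\leq C^{n^2}$, and $\|S_j(\bx,\bx')\|\leq C\|\bx\|^2\|\bx'\|^2$.
\item[(ii)] Let $K$ be $\C$ or~$\C_q$, and if $q=\ell$ suppose $|b|\leq|\ell|^{a_0}$. Let $\alpha\in\cH_n$, let $y\in Y_\alpha(K)$ lie above~$b$, and let $\bx\neq0$ lie on the line~$\pi(y)$. Then there are an analytic section $\sigma(\tau)$ of~$Y_\alpha$ and an analytic vector $\bx(\tau)$ on the line $\pi\sigma(\tau)$, with $\sigma(0)=y$, $\bx(0)=\bx$ and $\|\bx(\tau)\|\leq C^{n^2}\|\bx\|$.
\end{itemize}
\end{lem}

\begin{proof}
We enlarge~$c$ finitely many times. Any fixed element of~$R$ is bounded by~$C$ on the disc. If a finite family of forms over~$R$ has no common zero on~$\cA$, the Nullstellensatz shows that at each vector of norm~$1$ above~$\cA_b$, one of them has absolute value $\geq1/C$. This applies to~$\Phi$, to the~$S_j$ on $\cA\times\cA$, and to the Jacobian minors of equations for~$\cA$.

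The implicit function theorem, proved by contraction, then gives two facts. First, $\theta$ converges and is bounded by~$C$. Second, every point of $\cA_b(K)$, represented by a vector of norm~$1$, extends to an analytic section over the disc, represented by vectors of norm $\leq C$. The second fact also holds for the \'etale $R$-scheme $\cA[\ell]$, which is therefore split over the disc. Iterating the bounds $C^{-1}\|\bx\|^{\ell^2}\leq\|\Phi(\bx)\|\leq C\|\bx\|^{\ell^2}$ gives
\begin{equation}\label{iter}
C^{-n^2}\|\bx\|^{n^2}\leq\|\Phi^{\circ a}(\bx)\|\leq C^{n^2}\|\bx\|^{n^2}
\end{equation}
for $\bx$ above~$\cA$, the lower bound being needed only at $\tau=0$. This proves~(i).

For~(ii), suppose first that $K$ is not~$\C_\ell$. Take a section of~$\cA$ through $\pi(y)$ as above and lift it along~$\pi$. Over~$\C$ this is possible because the disc is simply connected. Over~$\C_q$, the monodromy of the induced cover is an $\ell$-group, since $\cA[\ell]$ is split. It is trivial because closed discs have no nontrivial $\mu_\ell$-torsors when $q\neq\ell$.

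Let now $K=\C_\ell$. As $\ell$ divides~$\Delta$, we may assume that our disc lies in the disc of Lemma~\ref{ladic}. Represent $\pi\sigma_0$ by the vector $\bx_0(\tau)$ with first coordinate~$1$; it has norm~$1$. Let $\sigma_1$ be a section of~$\cA$ through $y-\sigma_0(b)$, represented by $\bx_1(\tau)$ as above. Put $\sigma=\sigma_0+\sigma_1$. The vector $S_j(\bx_0(\tau),\Phi^{\circ a}(\bx_1(\tau)))$ lies on the line $\pi\sigma(\tau)$. By~(\ref{iter}) its norm is at most $C^{5n^2}$, and for a suitable~$j$ its norm at $\tau=0$ is at least $C^{-3n^2}$. Rescale it and enlarge~$c$.
\end{proof}

For $N\geq1$, let $\Sigma_N$ be the set of closed points defined by $t^N=(p\ell^{a_0})^N$. At places above~$v$ these points satisfy $|b|=1/p$, so they lie in~$U$. Let $h$ denote the absolute logarithmic height, and $n_w$ the weight of a place~$w$ in its definition. Since $h(b)=\log(p\ell^{a_0})$, there is a constant~$c_1$, independent of~$N$, such that
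\begin{equation}\label{sumC}
\sum_w n_w\log C_w(b)=c\,\big(\log2+h(b)+h(\Delta(b))\big)\leq c_1\qquad\text{for all } b\in\Sigma_N .
\end{equation}

\begin{lem}\label{box}
Let $N,\rho\geq1$ be integers. There are coverings $Y=Y_\alpha$, with $\alpha\in\cH_n$ for some~$n$, whose generic fibres have arbitrarily large order in $H^1(k,A)$ and which carry a trivialisation over $\Z_p[[t]][1/p]$ and points $y_b\in Y(F(b))$ above the $b\in\Sigma_N$, such that:
\begin{itemize}
\item[(i)] $h(\pi(y_b))\leq2n^2$;
\item[(ii)] at every place of $F(b)$ above~$v$, the trivialisation sends $y_b$ to a point $z_b$ of the formal group with $\|z_b\|\leq p^{-\rho}$.
\end{itemize}
\end{lem}

\begin{proof}
For $b\in\Sigma_N$ and $w\mid v$, the points with $\|z\|\leq p^{-\rho}$ form an open subgroup of the compact group $\cA_b(F(b)_w)$. Let $e$ be a common multiple of the indices of these finitely many subgroups.

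Let $\Lambda$ be the product of the groups $\cA_b(F(b))$ modulo torsion. It is a lattice, Euclidean for the sum of the canonical heights. For $\alpha\in\cH_n$, choose rational points $y_b$ in the fibres of~$Y_\alpha$. The class $\psi(\alpha)$ of $(\pi(y_b)/n)_b$ in the compact torus $(\Lambda\otimes\mathbf R)/\Lambda$ does not depend on this choice. We obtain a homomorphism~$\psi$ on $\varinjlim\cH_n$.

Call $\alpha$ small if $\psi(\alpha)$ is at distance $\leq1/e$ from~$0$. By compactness, finitely many translates of the set of small elements cover $\varinjlim\cH_n$. The image of this group in $H^1(k,A)$ has infinite exponent, so small elements have images of arbitrarily large order.

For small $\alpha_0\in\cH_n$ we can choose points $y_b^0$ of~$Y_{\alpha_0}$ such that $\pi(y_b^0)$ has canonical height $\leq n^2/e^2$. Trivialise~$Y_{\alpha_0}$, put $\alpha=e\alpha_0$, and push the trivialisation and the points forward along $Y_{\alpha_0}\to Y_\alpha$. Then (ii) holds, and $\pi(y_b)$ has canonical height $\leq n^2$. This gives~(i) once $n$ is large, which is the case if the order of the torsor is large.
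\end{proof}

Let $Y$ be as in Lemma~\ref{box}. Let $\overline\cA$ be the closure of~$\cA$ in $\PP^\nu\times\PP^1$ over~$\cO_F$, and $\overline Y$ its normalisation in~$F(Y)$. Denote by $\cO(i,j)$ the line bundles on~$\overline Y$ pulled back from $\PP^\nu\times\PP^1$. Using the affine coordinate~$t$, we view a section~$s$ of $\cO(M,m)$ as a function $s(y,\bx)$ of a point $y\in Y$ and a vector~$\bx$ on the line~$\pi(y)$, homogeneous of degree~$M$ in~$\bx$.

\begin{lem}\label{aux}
There are $\varepsilon\in(0,1)$ and $\rho\geq 1$, independent of $N$ and of~$Y$, with the following property. For any covering as in Lemma~\ref{box}, there are an integer~$M$ and a nonzero section $s$ of $\cO(M,m)$, where $m=n^2M$ and $\varepsilon m/2\in\Z$, such that:
\begin{itemize}
\item[(i)] for all $K$ and $b\in U(K)$, one has $|s(y,\bx)|\leq C(b)^m\|\bx\|^M$ above the disc $|t-b|<1/C(b)$;
\item[(ii)] $s$ has multiplicity $\geq\varepsilon m$ on~$Y$ at each point~$y_b$.
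\end{itemize}
\end{lem}

\begin{proof}
Choose successively an integer $\gamma$ and the inverse $\varepsilon<1$ of an integer such that
\[
(\gamma-1)\log p>[F:\Q]\,(7c_1+4),\qquad \gamma^2(2\varepsilon)^g\log p<\frac{\log2}{2\,g!},
\]
and put $\rho=\gamma/\varepsilon$. The covering being fixed, we take $M$ large and sufficiently divisible.

The trivialisation extends to a morphism $\cA_{\Z_p[[t]]}\to\overline Y$, since $\cA_{\Z_p[[t]]}$ is normal and $\overline Y$ is finite over~$\overline\cA$. Each section~$s$ over~$\cO_F$ therefore has an expansion
\[
f_s(t,z)=s(z,\theta_n(t,z))\in\Z_p[[t,z]].
\]
For some~$a_1$ there are $n^{2g}$ sections $\eta_i$ of $\cO(a_1,a_1)$ which are linearly independent over~$F(\cA)$. Multiply them by the monomials of degree $M-a_1$ in $x_0,\dots,x_g$ and by the $t^j$ with $j\leq m-a_1$. We obtain linearly independent sections of $\cO(M,m)$, whose number is asymptotic to $m^{g+1}/g!$.

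The ideal $\mathfrak a=(p,t)^{\gamma m}+(z)^{2\varepsilon m}$ has index at most $p^{(\gamma m)^2(2\varepsilon m)^g}$ in $\Z_p[[t,z]]$. By the box principle, some nonzero linear combination~$s$ of our sections, with coefficients in $\Z\cap[-2^m,2^m]$, satisfies $f_s\in\mathfrak a$. For large~$M$ we have $|s(y,\bx)|\leq\omega^{2m}\max(1,|t|)^m\|\bx\|^M$ over every~$K$, by integrality or by compactness of $\overline Y(\C)$. This proves~(i).

Suppose that the multiplicity $r$ of~$s$ at~$y_b$ is less than~$\varepsilon m$. Represent $\pi(y_b)$ by $\bx\in F(b)^{\nu+1}$, and choose $j$ with $S_j(\bx,\theta_n(b,0))\neq0$. Let $\sigma(\tau)$ be a formal section of~$Y$ through~$y_b$, and $\bx(\tau)$ a formal vector on the line $\pi\sigma(\tau)$ with $\bx(0)=\bx$. The series
\[
G(\tau,z)=s\big(\sigma(\tau)+z,\ S_j(\bx(\tau),\theta_n(b+\tau,z))\big)
\]
has order~$r$. Among its nonzero terms of degree~$r$, choose one, $u\,\tau^iz^\kappa$, with $i$ minimal.

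A change of $\sigma(\tau)$ and $\bx(\tau)$, over any extension of~$F(b)$, multiplies $G$ by a series with constant term~$1$ and replaces $z$ by $z+\tau\zeta+(\text{terms of order}\geq2)$, for some constant vector~$\zeta$. By the minimality of~$i$, this does not affect~$u$. Thus $u\in F(b)^\star$, and at each place we may compute $u$ with any section we like.

At a place~$w$ of~$F(b)$, use the section of Lemma~\ref{local}~(ii). On the polydisc of radius $1/C$, where $C=C_w(b)$, we get
\[
|G|\leq C^m\big(C\cdot C^{2n^2}\|\bx\|^2\cdot C^{2n^2}\big)^M\leq C^{6m}\|\bx\|^{2M}.
\]
By Cauchy's inequality,
\begin{equation}\label{everyw}
|u|_w\leq C_w(b)^{7m}\|\bx\|_w^{2M}.
\end{equation}

At a place $w\mid v$, use the trivialisation instead, and let $\sigma(\tau)$ be the point with constant coordinates~$z_b$. By homogeneity we may take $\bx(\tau)=\theta_n(b+\tau,z_b)$, so that $\|\bx\|_w=1$. The first coordinate of~$\theta_n$ is a unit of $\Z_p[[t,z]]$. Hence $G$ is the product of $f_s(b+\tau,z_b\oplus z)$ and of a series with integral coefficients, $\oplus$ being the formal group law. As $f_s\in\mathfrak a$, $|b|_w=1/p$ and $\|z_b\|_w\leq p^{-\rho}$, the series~$G$ belongs to $(p,\tau)^{\gamma m}+(p^\rho,z)^{2\varepsilon m}$. Since $r<\varepsilon m$ and $\rho\varepsilon=\gamma$, it follows that
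\begin{equation}\label{atv}
|u|_w\leq p^{-(\gamma-1)m}\|\bx\|_w^{2M}.
\end{equation}

The places above~$v$ have total weight $1/[F:\Q]$. Combining the product formula with (\ref{sumC}), (\ref{everyw}), (\ref{atv}) and Lemma~\ref{box}~(i), we find
\[
\frac{(\gamma-1)m\log p}{[F:\Q]}\leq7c_1m+2M\,h(\pi(y_b))\leq(7c_1+4)m .
\]
This contradicts the choice of~$\gamma$, and (ii) follows.
\end{proof}

\begin{lem}\label{zero}
There is a constant $c_3$, independent of $N$, $Y$ and~$s$, such that if $N(\varepsilon/2)^{g+1}>c_3$, the restriction of~$s$ to the generic fibre $P$ of~$Y$ has a geometric point of multiplicity $>\varepsilon m/2$.
\end{lem}

\begin{proof}
Put $r=\varepsilon m/2$. For $|\kappa|\leq r$, let $s_{j,\kappa}(y,\bx)$ be the coefficient of $z^\kappa$ in $s(y+z,S_j(\bx,\theta_n(t,z)))$. This is a section of $\cO(2M,0)$ on~$Y$. The common zeros of the $s_{j,\kappa}$ on~$P$ are the points where $s|_P$ has multiplicity~$>r$. Each $s_{j,\kappa}$ has multiplicity $\geq r$ at the points~$y_b$.

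Apply Lemma~\ref{local}~(i), Lemma~\ref{aux}~(i) and Cauchy's inequality to the valuations defined by the components of $\overline Y_F\setminus Y$. They give $|s_{j,\kappa}|\leq C(t)^{7m}\|\bx\|^{2M}$. As $\overline Y_F$ is normal, $\Delta^{7cm}s_{j,\kappa}$ extends to a section of
\[
\cM=\cO(2M,c_2m),\qquad c_2=7c(1+\deg\Delta),
\]
over~$\overline Y_F$. Since $\overline Y$ has degree $n^{2g}$ over~$\overline\cA$, we have $\cM^{g+1}\leq c_3m^{g+1}$ for a constant~$c_3$ depending only on $\overline\cA$ and~$c_2$.

Suppose that the ideal $\mathcal I$ defined by these sections has no zero on~$P$. Extend scalars to~$\overline F$, so that we have $N$ points $y_b$ in distinct fibres. Pass to a smooth projective birational model of~$\overline Y_{\overline F}$ on which $\mathcal I$ and the maximal ideals of the~$y_b$ become invertible, defining divisors $E$ and~$D_b$. Then $\cM-E$ is nef. Moreover $E=\sum_{b\in\PP^1}E_b$ with $E_b$ supported in the fibre above~$b$, and $E_b\geq rD_b$ at our $N$ points.

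Each $\cM-E_b$ is nef: on curves in fibres other than that of~$b$ it agrees with~$\cM$, and on all other curves its degree is at least that of $\cM-E$. Each $\cM-rD_b$ is nef too. Indeed, a curve through~$y_b$ with multiplicity~$\mu$ has degree $\geq\mu$ over~$\PP^1$ if it is horizontal. If it is vertical, it has $L$-degree $\geq\mu$, and $\cM$ is numerically $2mL$ on the fibre. In both cases its $\cM$-degree is at least~$r\mu$.

If two nef classes differ by an effective divisor, the larger has the larger top self-intersection. Hence the numbers $d_b=\cM^{g+1}-(\cM-E_b)^{g+1}$ are nonnegative, and at our $N$ points
\[
d_b\geq\cM^{g+1}-(\cM-rD_b)^{g+1}=r^{g+1}.
\]
As the $E_b$ are pairwise disjoint,
\[
Nr^{g+1}\leq\sum_bd_b=\cM^{g+1}-(\cM-E)^{g+1}\leq c_3m^{g+1},
\]
contrary to the hypothesis.
\end{proof}

We can now finish the proof of Theorem~\ref{pencil}. Fix $\varepsilon$ and~$\rho$ as in Lemma~\ref{aux}, and then $N$ with $N(\varepsilon/2)^{g+1}>c_3$. Let $Y$ be any of the coverings of Lemma~\ref{box}, with generic fibre~$P$, and let $s$ be given by Lemma~\ref{aux}.

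The $\Q$-divisor $\frac{2g}{\varepsilon m}\,\mathrm{div}(s|_P)$ is numerically equivalent to $(2g/\varepsilon)L$. By Lemma~\ref{zero} it has a point of multiplicity~$\geq g$. Its multiplier ideal $\mathcal J$, which is defined over~$k$, is therefore nontrivial \cite[Prop.~9.3.2]{laz}. Identify $P$ with~$A$ over~$\kbar$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\mathcal J\otimes L^{d}$ is globally generated for $d=2g/\varepsilon+g+1$; see \cite[Prop.~9.4.26]{laz}. By B\'ezout's theorem, the components of the zero set of~$\mathcal J$ have total degree at most $d^g\deg A$.

Lemma~\ref{degree} now bounds the order of~$P$ independently of~$Y$. This contradicts Lemma~\ref{box}.
\end{proof}

\section{The elementary obstruction and Albanese torsors}\label{s4}

Let $X$ now be a smooth, geometrically irreducible variety of any dimension over a field~$k$ of characteristic~$0$. The sequence~(\ref{ab}) is defined as before. The elementary obstruction~\cite{cts} is the class
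\[
\ob(X)\in\Ext^1_{G_k}(\kbar(X)^\star/\kbar^\star,\kbar^\star)
\]
of the extension~$\kbar(X)^\star$. Esnault and Wittenberg proved that (\ref{ab}) splits if and only if $\ob(X)$ lies in the maximal divisible subgroup of this group \cite[Th.~3.2]{ew}. They asked, after \cite[Cor.~3.8]{ew}, whether this can happen with $\ob(X)\neq0$.

\begin{thm}\label{obthm}
The group $\Ext^1_{G_k}(\kbar(X)^\star/\kbar^\star,\kbar^\star)$ has no nonzero divisible subgroup. Consequently (\ref{ab}) splits if and only if $\ob(X)=0$.
\end{thm}

\begin{proof}
We may assume $X$ proper. Then $B=\kbar(X)^\star/\kbar^\star$ is a submodule of the permutation module $D=\Div(X_{\kbar})$. By \cite[Lemma~3.5]{ew}, the maximal divisible subgroup in question is the image of $\Ext^1_{G_k}(B\otimes\Q,\kbar^\star)$.

Every discrete $\Q[G_k]$-module is a sum of representations of finite groups, hence is semisimple. So $B\otimes\Q$ is a direct summand of $D\otimes\Q$, and the map $B\to B\otimes\Q$ factors through~$D$. But $\Ext^1_{G_k}(D,\kbar^\star)=0$, by Shapiro's lemma and Hilbert's Theorem~90.
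\end{proof}

In higher dimension, the analogue of a divisor of degree~$1$ is a rational point on the Albanese torsor of every dense open subset. In the terminology of~\cite{w}, this means that the generic period is~$1$.

\begin{thm}\label{alb}
Let $k$ be as in Theorem~\ref{main} and let $X$ be smooth, proper and geometrically irreducible over~$k$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the sequence (\ref{ab}) splits;
\item[(ii)] $\ob(X)=0$;
\item[(iii)] every torsor under a semi-abelian variety which receives a rational map from~$X$ has a rational point.
\end{itemize}
In particular, a torsor under an abelian variety over~$k$ has a rational point as soon as its elementary obstruction vanishes.
\end{thm}

\begin{proof}
Conditions (i) and~(ii) are equivalent by Theorem~\ref{obthm}. Condition~(iii) implies~(ii) by Wittenberg's theorem that the order of $\ob(X)$ divides the generic period \cite[Th.~2.2]{w}.

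Let $s$ be a splitting, and let $X\dashrightarrow Y$ be a rational map to a torsor under a semi-abelian variety~$G$. As $\pi_1(Y_{\kbar})$ is abelian, $s$ induces a section of $\pi_1(Y)\to G_k$. The subgroup generated by its image and by $n\pi_1(Y_{\kbar})$ defines a cover $Y_n\to Y$. This is a $G$-torsor with $n[Y_n]=[Y]$. Let $G_k$ act through~$s$ on the maximal abelian extension $\Omega$ of~$\kbar(X)$. By construction, the generic point of~$X$ lifts to a $G_k$-equivariant point $\xi\in Y_n(\Omega)$.

Let $T$ be the maximal torus of~$G$, let $A=G/T$, and let $\varpi\colon Z_n\to Z$ be the quotient of $Y_n\to Y$ by~$T$. We claim that for every finite extension $k'/k$, every $G_{k'}$-invariant class in $\Pic^0(Z_{n,\kbar})$ comes from a line bundle on~$Z_{n,k'}$.

To see this, we may take $k'=k$. Since $\varpi^*$ is multiplication by~$n$ on~$\Pic^0$, the class is that of $\varpi^*D$, where $D$ is an algebraically trivial divisor on~$Z_{\kbar}$ which avoids the image of~$\xi$. Write $\varpi^*(\sigma D-D)=\mathrm{div}(g_\sigma)$. The obstruction to descent is the class in $\Br(k)$ of the coboundary of~$(g_\sigma)$. The divisor $n(\sigma D-D)$ is principal, so $g_\sigma^n$ is a function on~$Z_{\kbar}$. Hence $g_\sigma(\xi)$ belongs to the module
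\[
M=\{f\in\Omega^\star\ ;\ f^r\in\kbar(X)^\star\text{ for some }r\geq1\}
\]
introduced in \cite[\S2]{ew}. The obstruction thus vanishes in $H^2(k,M)$. As $M/\kbar^\star$ is a $\Q$-vector space, it vanishes in $\Br(k)$. This proves the claim.

Choose a smooth proper curve $C$ with a rational point, and a morphism $\iota\colon C\to A^\vee$ whose image contains~$0$ and generates~$A^\vee$. The induced homomorphism $\iota'\colon A\to\Pic^0_C$ has finite kernel. View $\iota$ as a $C$-point of $\Pic^0_{Z_n}=A^\vee$. The obstruction to representing it by a line bundle on $Z_n\times C$ lies in $\Br(C)$, and by the claim it lies in $\Brp(C)$. Let $m_n$ be its order.

Then $m_n\iota$ is represented by a line bundle on $Z_n\times C$. This bundle defines a morphism from~$Z_n$ to a component of~$\Pic_C$, equivariant with respect to $\pm m_n\iota'$. Every component of~$\Pic_C$ has a rational point, so $m_n\iota'_*[Z_n]=0$. Both $H^1(k,T)$ and the kernel of~$\iota'_*$ have finite exponent. Therefore $e\,m_n[Y_n]=0$ for some $e\geq1$ independent of~$n$.

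By Theorem~\ref{brpt}, for each prime~$\ell$ the $\ell$-adic valuation of~$m_n$ is bounded independently of~$n$. Since $[Y]=n[Y_n]$ for all~$n$, every primary component of~$[Y]$ vanishes.
\end{proof}

We end with the case of number fields. Harari and Szamuely~\cite{hs} related the splitting of the geometrically abelian fundamental sequence to divisibility in the Weil--Ch\^atelet group. The next theorem shows that divisibility in the Tate--Shafarevich group is enough to split the birational sequence.

\begin{thm}\label{nf}
Let $A$ be an abelian variety over a number field~$k$. If the class of an $A$-torsor~$Z$ lies in the maximal divisible subgroup of $\Sha(k,A)$, then $Z$ has an abelian birational section. In particular, if $A$ is an elliptic curve and $\Sha(k,A)\{\ell\}$ is infinite for some~$\ell$, there is a curve of genus~$1$ over~$k$ with an abelian birational section and no divisor of degree~$1$.
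\end{thm}

\begin{proof}
Choose a tower $Z=Z_1\leftarrow Z_2\leftarrow\cdots$ of everywhere locally trivial $A$-torsors such that $Z_r\to Z_{r-1}$ is compatible with multiplication by~$r$. The transition maps act by~$r$ on~$\Pic^0$ and by~$r^2$ on~$\NS$. Hence $V=\varinjlim\Pic(Z_{r,\kbar})$ is a $\Q$-vector space. Consider the class $e\in\Ext^2_{G_k}(V,\kbar^\star)$ of
\[
0\to\kbar^\star\to\varinjlim\kbar(Z_r)^\star\to\varinjlim\Div(Z_{r,\kbar})\to V\to0 .
\]
Its pull-back to $\Pic(Z_{\kbar})$ is the image of $\ob(Z)$ under a boundary map, which is injective because $\Ext^1_{G_k}(\Div(Z_{\kbar}),\kbar^\star)=0$. By Theorem~\ref{obthm}, it suffices to prove that $e=0$.

By semisimplicity, $V$ is a direct summand of a direct sum of modules $\Q[G_k/G_{k'}]$ with $k'/k$ finite. By Hilbert's Theorem~90, $\Ext^2_{G_{k'}}(\Q,\kbar^\star)$ injects into $\Hom(\Q,\Br(k'))$. So we need only check that the maps $V^{G_{k'}}\to\Br(k')$ defined by~$e$ vanish. The image of such a map is contained in the union of the kernels of the maps $\Br(k')\to\Br(Z_{r,k'})$. These kernels are zero by the Brauer--Hasse--Noether theorem, since $Z_r$ has points in every completion.

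For the last assertion, recall that $\Sha(k,A)\{\ell\}$, if infinite, contains $\Q_\ell/\Z_\ell$, and that a curve of genus~$1$ with a divisor of degree~$1$ has a rational point.
\end{proof}

\end{document}
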